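\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\I{\mathbb I}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\wh{\widehat}
\newcommand\Fi[1]{F_{#1}^{\leftarrow}}
\newcommand\sd{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the optimal extremal precision in heavy-tailed time series:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How often can a calibrated alarm be right about an extreme event in a heavy-tailed infinite moving average? Verma, Stoev and Chen answered this question using multivariate regular variation. We give a short, self-contained proof of their theorem under the original hypotheses. A first-passage argument shows that, up to a negligible event, the series exceeds a high level exactly when one of its terms does. The optimal precision is then the share of the tail carried by the terms already observed. The argument is the same for every tail index, and it needs no exponent measures, moment inequalities or densities. We also derive their theorem on estimated autoregressive predictors from the ordinary ergodic theorem, without Vapnik--Chervonenkis theory, and we recall the known one-line argument for their density ratio characterization.
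\end{abstract}

\section{Introduction}

Consider a stationary time series $\{Y_t,\ t\in\Z\}$ and a forecaster who must decide at time $t$ whether to warn that $Y_{t+h}$ will exceed its $p$th quantile. The alarm is {\em calibrated} if it sounds with probability $1-p$, and its {\em precision} is the conditional probability of the exceedance given the alarm. Motivated by solar flare forecasting, \citet{VSC}, henceforth VSC, determined the best precision attainable as $p\uparrow1$ when $Y_t=\sum_{j\ge0}a_j\epsilon_{t-j}$ is an invertible moving average with regularly varying innovations. For tail index $\alpha$ and extremal skewness $p_\epsilon$, their Theorem~3.4 states that it equals
\begin{equation}\label{e:eta}
\frac{\eta_+(a,h)}{\eta_+(a,0)},\qquad\mbox{where}\quad
\eta_+(a,h):=\sum_{j\ge h}|a_j|^\alpha\big(p_\epsilon\I(a_j>0)+(1-p_\epsilon)\I(a_j<0)\big).
\end{equation}
Our main purpose is to give a simpler proof of this theorem.

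The proof in VSC, the only one we know of, starts from the multivariate regular variation of vector-valued series \citep[Corollary~4.2.1]{KS}. It evaluates a bivariate exponent measure and passes to quantiles through three further lemmas, one of which uses de Bruijn conjugates. The quoted result on series carries much of the difficulty. Its scalar version goes back to \citet{Cline} and, under the present hypotheses, to \citet[Lemma~A.3]{MS}. The proof of the vector version by \citet{HS}, which also allows random coefficients, treats four ranges of $\alpha$ separately and uses Karamata's theorem and the Burkholder--Davis--Gundy inequality. The later work of \citet{BS} on optimal homogeneous predictors also rests on joint regular variation.

We assume none of these results. Instead we prove one lemma (Lemma~\ref{l:one}): the event that the series exceeds $x$ nearly coincides with the event that some single term exceeds $x$. If that term involves a future innovation, it is independent of any alarm. If it involves a past one, it also makes the observed part of the series exceed $x$. This gives the upper bound and the attainment in \eqref{e:eta} at the same time. Apart from basic measure theory, the only result we quote for this proof is Kolmogorov's three-series theorem, which shows that $Y_t$ is well defined.

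The ideas have classical sources. The single big jump principle is familiar for finite sums \citep[Section~VIII.8]{Feller}. Our way of extending it to series is the first-passage argument of \citet{HJ}, together with the usual iteration of his inequality; see also \citet[Chapter~1]{KW}. What we contribute is to use that argument to compare the two exceedance events directly, and to read off the prediction theorem from the comparison.

VSC have two other principal theorems, and we include proofs of both (see Table~\ref{t:summary}). For estimated autoregressive predictors they use the uniform law of large numbers of \citet{AN} and a separability lemma for half-spaces. We replace both by a pair of brackets, the standard device of \citet[Section~2.4]{VW}. For the density ratio characterization a one-line argument is already known \citep[Proposition~1]{CV}. We reproduce it and claim no improvement on it.

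\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Result} & \textbf{In VSC} & \textbf{Here} & \textbf{Tool used here}\\
\hline
Density ratio predictor & Theorem 2.1 & Theorem~\ref{t:NP} & Known exchange argument\\
\hline
Estimated AR($d$) predictor & Theorem 3.3 & Theorem~\ref{t:AR} & Ergodic theorem\\
\hline
MA($\infty$) extremal precision & Theorem 3.4 & Theorem~\ref{t:main} & First passage\\
\hline
\end{tabular}
\caption{The three theorems and where they are proved.}
\label{t:summary}
\end{table}

{\em Outline.} Section~\ref{s:found} fixes the framework and settles optimality at a fixed level. Section~\ref{s:AR} treats autoregressions. The main theorem is proved in Section~\ref{s:MA}, with its one lemma proved in the Appendix. These last two parts use nothing from the rest of the paper except the definitions.

\section{Foundations: Calibrated Alarms and Their Precision}\label{s:found}

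We first describe the best alarms with a given rate, and then let the rate tend to zero. For a random variable $\xi$ with distribution function $F_\xi$, write $\Fi{\xi}(p):=\inf\{x:F_\xi(x)\ge p\}$.

\subsection{Optimal Predictors at a Fixed Level}

\begin{definition}
Let the $\sigma$-field $\cG$ represent the available information. An alarm is an event $A\in\cG$. It is calibrated at level $q\in(0,1)$ if $\P(A)=1-q$. Its precision for a target event $E$ is $\P(E\mid A)$. It is optimal if no alarm of the same probability has larger precision.
\end{definition}

When $\cG=\sigma(X)$, the alarms are exactly the events $\{g(X)>\tau\}$ considered in VSC. The next lemma is the exchange argument of \citet{NP}, in the form used by \citet{CV}.

\begin{lemma}\label{l:exchange}
Suppose that $\P(E\mid\cG)=\psi(R)$, where $R$ is $\cG$-measurable and $\psi$ is non-decreasing. For $\tau$ in the domain of $\psi$, each of the alarms $\{R>\tau\}$ and $\{R\ge\tau\}$ is optimal, provided it has positive probability.
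\end{lemma}

\begin{proof}
Let $A$ be either alarm, and let $B\in\cG$ have $\P(B)=\P(A)$. Then
\[
\P(E\cap A)-\P(E\cap B)=\E\big[(\psi(R)-\psi(\tau))(\I_A-\I_B)\big]\ge0,
\]
since both factors are non-negative on $A$ and non-positive off $A$.
\end{proof}

\begin{theorem}[VSC, Theorem 2.1]\label{t:NP}
Let $p=\P(Y\le y_0)\in(0,1)$. Let $f_0$ and $f_1$ be the densities of $X$ given $Y\le y_0$ and given $Y>y_0$, with respect to a common measure. Put $r=f_1/f_0$, with $r=\infty$ where $f_0=0$. If $\{r(X)>\tau\}$ is calibrated at a level $q\in(0,1)$, then it is an optimal alarm for $\{Y>y_0\}$ based on $X$.
\end{theorem}

\begin{proof}
Since $q>0$, we have $\tau\ge0$. By Bayes' formula, $\P(Y>y_0\mid X)=\psi(r(X))$, where $\psi(u)=(1-p)u/((1-p)u+p)$ and $\psi(\infty)=1$. This function increases on $[0,\infty]$, so Lemma~\ref{l:exchange} applies.
\end{proof}

\begin{remark}\label{r:add}
Let $Y=U+V$, with $U$ being $\cG$-measurable and $V$ independent of $\cG$. Then $\P(Y>y\mid\cG)=1-F_V(y-U)$ is non-decreasing in $U$. Thresholding $U$ is therefore optimal, whether or not $U$ and $V$ have densities.
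\end{remark}

\subsection{The Extremal Regime}

\begin{definition}\label{d:ext}
Write $y_p:=\Fi{Y}(p)$. The tail dependence coefficient of $Y$ and $U$ is
\[
\lambda(Y,U):=\lim_{p\uparrow1}\P\big(Y>y_p\mid U>\Fi{U}(p)\big),
\]
when the limit exists. The optimal extremal precision for $Y$ given $\cG$ is
\[
\lambda^{\rm(opt)}(Y,\cG):=\limsup_{p\uparrow1}\ \sup\big\{\P(Y>y_p\mid A):A\in\cG,\ \P(A)=1-p\big\},
\]
with $\sup\emptyset=0$.
\end{definition}

These are Definitions 2.2 and 2.3(i) of VSC, written in terms of events.

\section{Optimal Alarms in Linear Time Series}\label{s:lin}

Throughout this section the innovations $\epsilon_t$, $t\in\Z$, are iid, and the lead time $h\ge1$ is fixed. We write $\cF_t:=\sigma(\epsilon_s,\ s\le t)$ and $\cH_t:=\sigma(Y_s,\ s\le t)$. The models are causal, so $\cH_t\subset\cF_t$.

\subsection{Estimated Predictors in AR($d$) Models}\label{s:AR}

Let $\{Y_t\}$ be a causal stationary solution of $Y_t=\sum_{i=1}^d\phi_iY_{t-i}+\epsilon_t$, so that $Y_t$ is a fixed measurable function of $(\epsilon_t,\epsilon_{t-1},\dots)$. Put $Z_s:=(Y_s,\dots,Y_{s-d+1})^\top$. Let $\Phi$ be the matrix with columns $\phi,e_1,\dots,e_{d-1}$, where the $e_i$ are the standard basis vectors of $\R^d$. Iterating $Z_{s+1}=\Phi^\top Z_s+\epsilon_{s+1}e_1$ gives
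\[
Y_{t+h}=U+V,\qquad U:=\beta^\top Z_t,\qquad \beta:=\Phi^he_1,
\]
where $V$ is a linear combination of $\epsilon_{t+1},\dots,\epsilon_{t+h}$. Fix $p\in(0,1)$. By Remark~\ref{r:add}, the oracle alarm $A:=\{U\ge\Fi{U}(p)\}$ is optimal.

Given $n$ observations and an estimator $\wh\phi$, define $\wh\beta$ by substituting $\wh\phi$ for $\phi$ in $\beta$. With $m=n-d+1$, set
\[
\wh U:=\wh\beta^\top Z_t,\qquad
\wh F_n(u):=\frac1m\sum_{k=0}^{m-1}\I(\wh\beta^\top Z_{t-k}\le u),\qquad
\wh A_n:=\{\wh U\ge\wh F_n^{\leftarrow}(p)\}.
\]
Equivalently, $\wh A_n=\{\wh F_n(\wh U)\ge p\}$ and $A=\{F_U(U)\ge p\}$, which is the form used in VSC. We write $\sd$ for the symmetric difference of events.

\begin{theorem}[VSC, Theorem 3.3]\label{t:AR}
Suppose that $\wh\phi\to\phi$ in probability and that $F_U$ is continuous, as it is when $U$ has a density. Then $\P(\wh A_n\sd A)\to0$. Consequently:

(i) $\P(\wh A_n)\to1-p$;

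(ii) $\P(E\mid\wh A_n)\to\P(E\mid A)$ for every event $E$.

\noindent In particular, (ii) applies to $E=\{Y_{t+h}\ge\Fi{Y}(p)\}$, which has probability $1-p$ if the marginal distribution function $F_Y$ is continuous at $\Fi{Y}(p)$.
\end{theorem}

\begin{proof}
Since $\beta$ is a polynomial in $\phi$, we have $\wh\beta\to\beta$ and $\wh U\to U$ in probability. Fix $u\in\R$ and $\gamma>0$. On the event $\{\|\wh\beta-\beta\|\le\gamma\}$, the value $\wh F_n(u)$ lies between the two averages
\[
\frac1m\sum_{k=0}^{m-1}\I\big(\beta^\top Z_{t-k}\pm\gamma\|Z_{t-k}\|\le u\big).
\]
The $Z_{t-k}$ are obtained by applying a fixed function to the shifts of an iid sequence, so they are stationary and ergodic. By Birkhoff's theorem, the averages converge almost surely to $\P(U\pm\gamma\|Z_t\|\le u)$. Both limits tend to $F_U(u)$ as $\gamma\downarrow0$, because $\P(U=u)=0$. Hence $\wh F_n(u)\to F_U(u)$ in probability.

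Now take any $u<v$ with $F_U(u)<p<F_U(v)$. With probability tending to one, $\wh F_n(u)<p<\wh F_n(v)$, and then both $\wh F_n^\leftarrow(p)$ and $\Fi{U}(p)$ lie in $[u,v]$. In that case the two alarms agree if $U$ and $\wh U$ are both below $u$ or both above $v$. Since $\wh U\to U$ in probability,
\[
\limsup_{n\to\infty}\P(\wh A_n\sd A)\le\P(u\le U\le v)=F_U(v)-F_U(u).
\]
By continuity, the right side can be made arbitrarily small. Parts (i) and (ii) follow because $\P(A)=1-p>0$.
\end{proof}

\subsection{Extremal Precision in MA($\infty$) Models}\label{s:MA}

We now come to the main theorem. Its hypotheses are those of VSC.

\begin{assumption}\label{a:RV}
(i) The tail $T(x):=\P(|\epsilon_0|>x)$ is positive, and for some $\alpha>0$ and $p_\epsilon\in[0,1]$,
\[
\lim_{x\to\infty}\frac{T(cx)}{T(x)}=c^{-\alpha}\quad\mbox{for all }c>0,\qquad
\lim_{x\to\infty}\frac{\P(\epsilon_0>x)}{T(x)}=p_\epsilon.
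\]
If $\alpha>1$, then $\E\epsilon_0=0$.

(ii) The real coefficients $a_j$ satisfy $\sum_{j\ge0}|a_j|^\delta<\infty$ for some $\delta\in(0,\alpha)\cap(0,2]$.
\end{assumption}

The following lemma says that the series exceeds a high level essentially when one of its terms does.

\begin{lemma}\label{l:one}
Under Assumption~\ref{a:RV}, the series $S:=\sum_{j\ge0}a_j\epsilon_j$ converges almost surely. With $W:=\sup_{j\ge0}a_j\epsilon_j$, we have, as $x\to\infty$,
\begin{equation}\label{e:one}
\frac{\P(W>x)}{T(x)}\to\eta_+(a,0)\qquad\mbox{and}\qquad\P\big(\{S>x\}\sd\{W>x\}\big)=o(T(x)).
\end{equation}
In particular, $\P(S>x)/T(x)\to\eta_+(a,0)$.
\end{lemma}

\begin{proof}
The proof occupies the Appendix.
\end{proof}

Let $Y_t:=\sum_{j\ge0}a_j\epsilon_{t-j}$, and denote the part of $Y_{t+h}$ that is determined at time $t$ by
\[
U:=\sum_{j\ge h}a_j\epsilon_{t+h-j}.
\]
The process is called {\em invertible} if $\epsilon_t=\sum_{j\ge0}b_jY_{t-j}$ almost surely, for all $t$ and some constants $b_j$. In that case $\cH_t$ and $\cF_t$ agree up to null sets.

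\begin{theorem}[VSC, Theorem 3.4]\label{t:main}
Suppose that Assumption~\ref{a:RV} holds, that $\{Y_t\}$ is invertible, and that $\eta_+(a,h)>0$. Then $\lambda(Y_{t+h},U)$ exists, and
\[
\lambda^{\rm(opt)}(Y_{t+h},\cH_t)=\lambda(Y_{t+h},U)=\frac{\eta_+(a,h)}{\eta_+(a,0)}.
\]
\end{theorem}

\begin{proof}
Write $Y:=Y_{t+h}$, $\ell:=\eta_+(a,h)/\eta_+(a,0)\in(0,1]$, $y_p:=\Fi{Y}(p)$ and $u_p:=\Fi{U}(p)$. Lemma~\ref{l:one} applies to both $Y$ and $U$, so
\[
\P(Y>x)\sim\eta_+(a,0)T(x)\qquad\mbox{and}\qquad\P(U>x)\sim\eta_+(a,h)T(x).
\]
Thus $y_p\to\infty$ as $p\uparrow1$, and for each $c\in(0,1)$, eventually
\[
\P(Y>y_p)\le1-p\le\P(Y>cy_p)\sim c^{-\alpha}\P(Y>y_p).
\]
Letting $c\uparrow1$, and arguing in the same way for $U$, we obtain
\begin{equation}\label{e:quant}
\P(Y>y_p)\sim\P(U>u_p)\sim1-p,\qquad\mbox{and hence}\qquad\P(U>y_p)\sim\ell\,(1-p).
\end{equation}

Some term of $Y$ exceeds $y$ exactly when some term of $U$ does or the event
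\[
D_y:=\bigcup_{0\le j<h}\{a_j\epsilon_{t+h-j}>y\}
\]
occurs. By \eqref{e:one}, therefore, $\{Y>y\}$ and $\{U>y\}$ agree outside the union of $D_y$ and an event of probability $o(T(y))$. The event $D_y$ is independent of $\cF_t$, and $\P(D_y)\to0$. Also $T(y_p)=O(1-p)$ by \eqref{e:quant}. So for every $A\in\cF_t$ with $\P(A)>0$,
\begin{equation}\label{e:key}
\big|\P(Y>y_p\mid A)-\P(U>y_p\mid A)\big|\le\P(D_{y_p})+\frac{o(1-p)}{\P(A)},
\end{equation}
where the term $o(1-p)$ does not depend on $A$.

If $\P(A)=1-p$, then \eqref{e:key} and \eqref{e:quant} give, uniformly in $A$,
\[
\P(Y>y_p\mid A)\le\frac{\P(U>y_p)}{1-p}+o(1)\to\ell.
\]
This proves $\lambda^{\rm(opt)}(Y,\cH_t)\le\ell$. If instead $A=\{U>u_p\}$, then $A$ and $\{U>y_p\}$ are nested, and the same two relations give
\[
\P(Y>y_p\mid U>u_p)=\min\Big\{1,\frac{\P(U>y_p)}{\P(U>u_p)}\Big\}+o(1)\to\ell.
\]
This proves $\lambda(Y,U)=\ell$. By invertibility, $\{U>u_p\}$ belongs to $\cH_t$ up to a null set. It has probability exactly $1-p$ at the levels $p=F_U(u)$, and these increase to $1$ as $u\to\infty$. Hence $\lambda^{\rm(opt)}(Y,\cH_t)\ge\ell$.
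\end{proof}

\begin{remark}
VSC obtain the optimality of $U$ from their Theorem~3.1. That theorem requires the innovations to have a Lebesgue density, which is not among the hypotheses of their Theorem~3.4. The proof above covers the statement as written, including discrete innovations. Invertibility is used only in the last step, so without it the result still holds with $\cF_t$ in place of $\cH_t$.
\end{remark}

\appendix
\section{Appendix: Proof of Lemma~\ref{l:one}}

Write $X_j:=a_j\epsilon_j$ and $\eta:=\eta_+(a,0)$.

\subsection{The Largest Term}

We start with a form of Potter's bound. For $\theta\in(0,\alpha)$, there is an $x_0$ such that $T(2x)\le2^{-\theta}T(x)$ for all $x\ge x_0$. Iterating $\lfloor\log_2(1/c)\rfloor$ times and using the monotonicity of $T$ gives
\begin{equation}\label{e:potter}
T(x/c)\le(2c)^\theta\,T(x),\qquad0<c\le1,\quad x\ge x_0.
\end{equation}

Taking $\theta\in(\delta,\alpha)$ shows that $\E|\epsilon_0|^\delta<\infty$, and hence $\sum_j\E|X_j|^\delta<\infty$. Each of
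\[
\P(|X_j|>1),\qquad\big|\E[X_j\I(|X_j|\le1)]\big|,\qquad\E[X_j^2\I(|X_j|\le1)]
\]
is at most $\E|X_j|^\delta$. For the middle one we use $\E X_j=0$ if $\delta>1$. Kolmogorov's three-series theorem states that a series of independent terms converges almost surely when these three quantities are summable. So $S$ is well defined.

By Assumption~\ref{a:RV}(i), for each $j$ the ratio $\P(X_j>x)/T(x)$ tends to the $j$th summand of $\eta$, and $\P(|X_j|>x)/T(x)\to|a_j|^\alpha$. All but finitely many $j$ have $|a_j|\le1$. For these, \eqref{e:potter} with $\theta=\delta$ bounds both ratios by the summable sequence $(2|a_j|)^\delta$. Dominated convergence yields
\begin{equation}\label{e:sums}
\sigma(x):=\sum_j\P(X_j>x)=(\eta+o(1))\,T(x),\qquad\sum_j\P(|X_j|>x)=O(T(x)).
\end{equation}
By independence, $1-e^{-\sigma(x)}\le\P(W>x)\le\sigma(x)$. This proves the first relation in \eqref{e:one}.

\subsection{The First-Passage Argument}

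A {\em block} is a finite set of consecutive indices. Fix $s>0$, and call a block $I$ {\em large} if $|\sum_{j\in I}X_j|>s$. Let $G(s)$ be the probability that a large block exists. The partial sums of a convergent series are bounded, so $G(s)\to0$ as $s\to\infty$.

Let $K$ be the smallest right endpoint of a large block, with $K=\infty$ if there is none. Let $B_s$ be the event that $K<\infty$ and some large block lies entirely to the right of $K$. The event $\{K=k\}$ depends only on $X_0,\dots,X_k$, and blocks to the right of $k$ involve only later terms. Therefore
\[
\P(B_s)\le\sum_{k\ge0}\P(K=k)\,G(s)=G(s)^2.
\]

Put $J=K$ if $K<\infty$, and $J=0$ otherwise. Off $B_s$, no block that avoids $J$ is large. Removing $J$ from a block leaves at most two blocks. So, almost surely off $B_s$,
\[
|X_j|\le s\ \ (j\ne J),\qquad
\Big|\sum_{j\in I}X_j\Big|\le|X_J|+2s\ \ \mbox{for every block }I,\qquad
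|S-X_J|\le2s.
\]
The middle bound gives the Hoffmann-J{\o}rgensen-type inequality
\begin{equation}\label{e:HJ}
G(3s)\le G(s)^2+\sum_j\P(|X_j|>s).
\end{equation}
The other two bounds show that, off $B_s$ and for $x>0$, $S>x$ implies $W>x-2s$, while $W>x+2s$ implies $X_J>x+2s$ and so $S>x$. Hence
\begin{equation}\label{e:diff}
\P\big(\{S>x\}\sd\{W>x\}\big)\le G(s)^2+\P(x-2s<W\le x+2s).
\end{equation}

It remains to bound $G$. Let $\rho:=G/T$. By \eqref{e:HJ}, \eqref{e:sums} and $T(s)=O(T(3s))$, there are constants $C$ and $s_0>0$ such that
\[
\rho(3s)\le C+C\,G(s)\rho(s)\le C+\tfrac12\rho(s),\qquad s\ge s_0,
\]
where the second inequality uses $G(s)\to0$. On $[s_0,3s_0]$ we have $\rho\le1/T(3s_0)$. Induction over the intervals $[3^ks_0,3^{k+1}s_0]$ then gives $\rho\le\max\{2C,1/T(3s_0)\}$ on $[s_0,\infty)$. Thus $G(s)=O(T(s))$.

Finally, fix $\gamma\in(0,1/2)$ and take $s=\gamma x$ in \eqref{e:diff}. Since $G(\gamma x)^2=O(T(x)^2)=o(T(x))$, the first relation in \eqref{e:one} yields
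\[
\limsup_{x\to\infty}\frac{\P\big(\{S>x\}\sd\{W>x\}\big)}{T(x)}\le\eta\,\big((1-2\gamma)^{-\alpha}-(1+2\gamma)^{-\alpha}\big).
\]
Letting $\gamma\downarrow0$ proves the second relation in \eqref{e:one}. \qed

\end{document}
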